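\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\reals{{\mathbb R}}
\def\eps{\varepsilon}
\def\diam{\mathop{\mathrm{diam}}}
\def\key{\mathop{\mathrm{key}}}
\def\inprod#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Kinetic Connectivity for Disks of Arbitrary Radii\\ and Other Fat Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of maintaining the connected components of $n$ overlapping objects that move in the plane. Storing the whole intersection graph takes quadratic space. Near-linear space together with near-quadratic total time has been achieved for congruent disks and for axis-parallel rectangles, but not for disks of different radii.

We give such a kinetic data structure for all fat semialgebraic objects of constant description complexity. The objects may have arbitrary sizes and overlaps, and they may rotate and deform. For any fixed $\eps>0$, the structure uses $O(n^{1+\eps})$ storage, answers a connectivity query in $O(\log n)$ time, and follows a motion with $m$ online changes of flight plan in $O((n+m)n^{1+\eps})$ total time. The answers are always correct, and the bounds on storage and total time hold with high probability. The total time is nearly optimal, because the components can change $\Omega((n+m)n)$ times.

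The structure maintains a subgraph of the intersection graph in which any two intersecting objects are at most five edges apart. As a consequence, we can also maintain biconnected components, and detect collisions between two self-overlapping families, within the same bounds on storage and total time.
\end{abstract}

\section{Introduction}

\paragraph{Intersection graphs of moving objects.}
Let $S$ be a set of at most $n$ objects moving in $\reals^2$. The \emph{intersection graph} $G=G(t)$ has vertex set $S$, and joins two objects if they intersect at time $t$. For connected objects, its components correspond to the components of the union of $S$. For disks it is a standard model of a mobile radio network, with the radii representing transmission power.

We wish to decide, at any moment, whether two given objects belong to the same component of $G$. We work with the \emph{kinetic data structures} of Basch, Guibas and Hershberger~\cite{BGH}. Each object follows a known algebraic \emph{flight plan}, which may be replaced at any time. The structure keeps a set of certificates, and it is repaired at the \emph{events} at which one of them fails.

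Under fixed flight plans, every pair of objects changes its status $O(1)$ times. We can therefore watch all pairs, and pass the changes to a dynamic connectivity structure~\cite{HLT}, in near-quadratic total time. This is about the best possible, but it takes $\Theta(n^2)$ storage, even when $G$ has few edges. The problem is to keep the near-quadratic time and reduce the storage to near-linear, that is, to find a structure that is both \emph{efficient} and \emph{compact}.

\paragraph{Earlier work.}
Guibas, Hershberger, Suri and Zhang~\cite{GHSZ} solved the problem for \emph{unit} disks. Their structure has linear size and undergoes $O(n^{2+\eps})$ updates, each taking $O(\log^2n)$ amortized time. Hershberger and Suri~\cite{HS} treated axis-parallel rectangles and hypercubes. To our knowledge, the problem has remained open for disks of arbitrary radii, and for objects that rotate, such as squares.

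For disks, one can read the components off the power diagram~\cite{Edel}, which has linear size. However, the published bounds on the number of changes in this diagram are nearly cubic. A near-quadratic bound is available for the Delaunay triangulation under restricted motions, such as linear motion at unit speed~\cite{Rubin}. For general shapes there is no such diagram to use. Kinetic collision detection for fat objects~\cite{ABPS} allows arbitrary sizes, but needs the objects to be disjoint. Dynamic structures for disk graphs~\cite{Baumann,dBetal} support insertions and deletions, and do not address continuous motion.

\paragraph{Fat objects and hop spanners.}
Fix $0<\alpha\le\pi/8$. We call a compact set $D$ of positive diameter \emph{$\alpha$-fat} if every point of $D$ is the apex of a circular sector that has opening angle $4\alpha$ and radius $\alpha\diam D$, and is contained in $D$. This is the usual interior cone condition. It holds, with a suitable $\alpha$, for all disks and all convex bodies of bounded aspect ratio. It does not require convexity.

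A \emph{$k$-hop spanner} of $G$ is a subgraph in which the endpoints of every edge of $G$ are joined by a path of at most $k$ edges. It has the same components as $G$. Stationary fat objects have $3$-hop spanners with $O(n\log n)$ edges; see Conroy and T\'oth~\cite{CT} and Chan and Huang~\cite{CH}. In the kinetic setting we need more than a sparse spanner. We must also certify, with few certificates, that no pair of objects has started to intersect unnoticed.

\paragraph{Overview of our results.}
We maintain a $5$-hop spanner of the intersection graph of moving fat objects, using $O(n^{1+\eps})$ storage and $O((n+m)n^{1+\eps})$ total time, where $m$ is the number of insertions, deletions and changes of flight plan (Theorem~\ref{thm:main}). The bounds do not depend on the ratio between the sizes of the objects, or on their spread. As in~\cite{GHSZ}, the time bound is amortized. A single event may be expensive, and one object may appear in many certificates.

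The main difficulty comes from a large number of small objects lying close to the boundary of a union of large ones. Each small object needs its own decision, and we cannot afford to compare each of them with the whole boundary. We cut the plane into moving slabs, and test a small object within a slab only when the object is wider than the slab, or when few objects remain. Inside a slab, the boundary is almost flat on the scale of the slab's width. Hence one comparison of heights settles all the small objects except those that come within a few widths of the boundary. By fatness, these remaining objects can be grouped so that each group has a common point. A group then needs only \emph{one} contact with the boundary, and a contact can be found by comparing two envelopes.

Several ingredients are known. Fixed directions are used to reduce fat objects to envelopes in~\cite{AEKS}. Envelopes appear in the structure of~\cite{GHSZ}, and stars on objects with a common point appear in~\cite{CH}. Our comparison phases play the role of the kinetic range trees of~\cite{BGZ,AKS}. The analysis relies on random sampling~\cite{CS,HW} and on the overlay theorem of Agarwal, Schwarzkopf and Sharir~\cite{ASS}.

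Section~\ref{sec:prelim} sets up the model and the tools. Section~\ref{sec:spanner} defines the spanner and bounds its stretch, and Section~\ref{sec:kinetic} shows how to maintain it. Section~\ref{sec:more} gives the lower bound and some applications.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The model.}
We call a set or a function \emph{simple} if it is semialgebraic and has constant description complexity. The flight plan of an object $D$ is a simple subset of $\reals^2\times\reals$, whose cross-section $D(t)$ is $\alpha$-fat at every time $t$ at which the plan is in force. An \emph{update} inserts or deletes an object, and a change of flight plan counts as a deletion followed by an insertion. At most $n$ objects are present at any time. The updates are revealed online, but they do not depend on the random choices of the algorithm.

Anything defined from $O(1)$ simple sets by a first-order formula of constant size is simple. As is customary, we assume that it can be computed in $O(1)$ time. Constants of proportionality may depend on $\alpha$, $\eps$ and the complexity of the flight plans. Statements about a time $t$ are meant for all $t$ other than the finitely many event times, and we usually omit $t$ from the notation.

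\paragraph{Cones and pieces.}
For a unit vector $u$, let $C(u)$ be the convex cone of vectors that form an angle of at most $\alpha$ with $u$. Put
$$\Lambda=1/\sin\alpha,\qquad K=27\Lambda^2 .$$

\begin{lemma}\label{lem:cone}
If $\|w-q\|\le s$, then the point $q+\Lambda su$ lies in $w+C(u)$, at distance at most $2\Lambda s$ from $w$.
\end{lemma}
\begin{proof}
The vector $q-w+\Lambda su$ lies in the disk of radius $s$ centered at $\Lambda su$. This disk is contained in $C(u)$, and its points have norm at most $(1+\Lambda)s$.
\end{proof}

Fix a set $U$ of $\lceil\pi/\alpha\rceil$ equally spaced directions.

\begin{lemma}\label{lem:pieces}
Every object $D$ is the union of $O(1)$ compact, possibly empty, \emph{pieces}. Each piece $X$ has a fixed direction $u_X\in U$, a center $c_X$ and a radius $\rho_X>0$, such that $X$ lies in the disk of radius $\rho_X$ about $c_X$, and
\begin{equation}\label{eq:piece}
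z+c\in D\quad\text{for all } z\in X \text{ and all } c\in C(u_X)\text{ with }\|c\|\le K\rho_X .
\end{equation}
The piece, its center and its radius are simple as functions of time.
\end{lemma}
\begin{proof}
Put $\rho=(\alpha/K)\diam D$. For $u\in U$, let $D^u$ be the set of points $z$ such that $z+c\in D$ for all $c\in C(u)$ with $\|c\|\le K\rho$. This is a compact subset of $D$. Every direction is within angle $\alpha$ of some $u\in U$, so fatness implies that the sets $D^u$ cover $D$. Cover the bounding box of $D$ by $O(1)$ closed squares of side $\rho$, forming a grid anchored at its lower left corner. The pieces are the intersections of the sets $D^u$ with these squares. Each has radius $\rho$ and the center of its square.
\end{proof}

We call $D$ the \emph{owner} of $X$ and denote it by $D_X$. A piece is considered present only while it is nonempty, which is the case during $O(1)$ time intervals.

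\paragraph{Terrains.}
Let $Y$ be a piece, and choose Cartesian coordinates in which $u_Y=(0,-1)$. The \emph{terrain} of $Y$ is $\widehat Y=Y+C(u_Y)$. It consists of the points $(x,y)$ with $y\le f_Y(x)$, where
$$f_Y(x)=\max_{(a,b)\in Y}\bigl(b-|x-a|\cot\alpha\bigr).$$
Since $\cot\alpha\le\Lambda$, the function $f_Y$ is $\Lambda$-Lipschitz. For a piece $X$ of any direction we put, in the same coordinates,
$$g_X(x)=\min_{(a,b)\in X}\bigl(b+\Lambda|x-a|\bigr).$$
Both functions are defined and continuous on all of $\reals$, and $g_X(x)\le y$ whenever $(x,y)\in X$.

\begin{lemma}\label{lem:sandwich}
If $g_X(x)\le f_Y(x)$ for some $x$, then $X$ meets $\widehat Y$.
\end{lemma}
\begin{proof}
A point $(a,b)\in X$ that attains $g_X(x)$ satisfies $b\le f_Y(x)-\Lambda|x-a|\le f_Y(a)$.
\end{proof}

\paragraph{Items and cells.}
An \emph{item} is a record that lives during one time interval and is colored red or blue. It carries at most two \emph{marks}, which are real numbers, and at most one continuous function of $x\in\reals$. The marks and the function vary with time in a simple way. Among red functions a lower value is \emph{better}, and among blue functions a higher value is better.

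Let $R$ be a set of items and let $\Delta$ be a simple moving interval, possibly all of $\reals$. At a given time and a given $x$, the \emph{winner} of a color is the living item of $R$ of that color whose function is best at $x$. Ties are broken by a fixed order. Cut $\Delta$ at the marks of the living items of $R$, and at the points where a winner changes. The closures of the resulting open intervals are the \emph{cells} of $R$ in $\Delta$. Each cell has at most one winner of each color.

An item, in $R$ or not, \emph{conflicts} with a cell $\tau$ if one of the following holds:
\begin{itemize}
\item[(i)] One of its marks lies in the interior of $\tau$.
\item[(ii)] It has a function, and this function is strictly better somewhere in $\tau$ than that of the winner of its color, or $\tau$ has no such winner.
\end{itemize}
By continuity, no item of $R$ conflicts with a cell of $R$.

We use two known bounds. First, the lower envelope of $s$ simple partial univariate functions has $O(s\log s)$ breakpoints; this is a weak form of the Davenport--Schinzel bound~\cite{SA}. Second, for two families of at most $s$ simple partial bivariate functions, the overlay of the two minimization diagrams has complexity $O(s^{2+\delta})$, for any $\delta>0$~\cite{ASS}. As usual, degeneracies are handled by an infinitesimal perturbation~\cite[Section~7.3]{SA}.

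\begin{lemma}\label{lem:cells}
Let $|R|\le s$, where $s\ge2$, and let $\delta>0$. At any time there are $O(s\log s)$ cells. They are the cross-sections of a collection of $O(s^{2+\delta})$ simple \emph{trapezoids} in the $tx$-plane, each with fixed winners. Given $\Delta$, a trapezoid and its winners are determined, up to $O(1)$ choices, by $O(1)$ items. The trapezoids can be maintained online in $s^{O(1)}$ total time and storage, with an absolute constant in the exponent.
\end{lemma}
\begin{proof}
The first claim is the univariate bound. In the $tx$-plane, overlay the diagram of the red lower envelope with that of the blue upper envelope. Add the curves traced by the marks and by the endpoints of $\Delta$. Each of these $O(s)$ curves gets $O(s\log s)$ vertices, by the univariate bound. Also cut the entire map at the times at which an item of $R$ is born or dies. This adds $O(s\log s)$ features at each of $O(s)$ times. Finally, split the edges into simple arcs that are graphs over the $t$-axis, which adds $O(1)$ vertices for each pair of items. The resulting map has complexity $O(s^{2+\delta})$.

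From each vertex, draw the segment parallel to the $x$-axis up to the nearest edge on either side. This gives the trapezoids. A side of a trapezoid is determined by at most two items, and its starting and ending times by at most four items each.

For the online maintenance, we list the $O(1)$ times at which each set of at most four living items could form a vertex. At each listed time, and whenever an item is born or dies, we recompute the cells by brute force. A cell whose sides and winners are unchanged continues its trapezoid.
\end{proof}

\section{A Five-Hop Spanner}\label{sec:spanner}

We define a collection of \emph{candidate pairs} of pieces. The spanner $H$ has the edge $D_XD_Y$ for every candidate pair $(X,Y)$ whose owners are distinct and currently intersect. Thus $H\subseteq G$ by definition, and our task is to supply enough candidates.

Fix a positive integer $h$, to be chosen in terms of $\eps$, and put $r=n^{1/h}$. We build one tree for each ordered pair $(v,u)\in U\times U$. In this tree the pieces of direction $v$ are red and those of direction $u$ are blue; if $v=u$, every piece has one copy of each color. We use coordinates in which $u=(0,-1)$.

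\subsection{The tree}

Each node of the tree has a lifetime, a \emph{phase} in $\{1,\ldots,7\}$, a \emph{level} in $\{0,\ldots,h\}$, a moving interval $\Delta$, and a set of red and blue pieces. A piece may join and leave a node. Each maximal stay of a piece in a node, under one flight plan, is an item of that node. The marks and the function of the item depend on the phase, and are specified below. The root has phase $1$ and level $0$, and contains all the red and blue pieces.

A node of level $h$ is a \emph{leaf}. All its red-blue pairs are candidates.

A node of level $j<h$ has a \emph{sample}. Each new item of the node is put in the sample independently, with probability
$$p_j=r^{j+1}/n .$$
The cells of the node are the cells of its sample in $\Delta$. For each cell $\tau$ the node has an \emph{inner child}, which lives as long as the trapezoid of $\tau$. This child has the same phase, level $j+1$, and interval $\tau$. It contains the winners of $\tau$ and all the items that conflict with $\tau$. The following property is immediate.
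\begin{itemize}
\item[(W)] Let $x\in\tau$. For every item of the node that has a function, the inner child of $\tau$ contains an item of the same color whose function is at least as good at $x$.
\end{itemize}
In phases $1$ through $6$ the node also has \emph{exit children}. They belong to the next phase and keep the level $j$. The root and the exit children have $\Delta=\reals$, except in phase~$7$. No node outlives its parent.

\paragraph{Phases 1--4: finding a frame.}
Let $e_1,\ldots,e_4$ be the four unit vectors parallel to the axes. In phase $i$ an item has no function and one mark, called its \emph{key}. For a red piece $X$ and a blue piece $Y$ the keys are
$$\key(X)=\inprod{c_X}{e_i}+\rho_X,\qquad \key(Y)=\inprod{c_Y}{e_i}+3\rho_Y .$$
We call the key $\sigma$ of a sampled item a \emph{pivot}. For each sampled item there is an exit child, which lives as long as that item. It contains the red items with key at most $\sigma$ and the blue items with key at least $\sigma$.

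Consider an exit child $\mu$ of a node of phase $4$. The pivots $\sigma_1,\ldots,\sigma_4$ of the four exits on the path to $\mu$ define a moving rectangle, the \emph{frame}
$$Q=\{z\mid \inprod{z}{e_i}\le\sigma_i\text{ for } i=1,\ldots,4\}.$$
Every red piece of $\mu$ lies in $Q$. For every blue piece $Y$ of $\mu$, the frame lies in the axis-parallel square of side $6\rho_Y$ centered at $c_Y$. While $Q\ne\emptyset$, let $q$ be its center, let $d$ be its diameter, and put $p=q+\Lambda du$.
\begin{itemize}
\item[(C1)] Among the blue pieces of $\mu$ whose owners contain $p$, the first one forms a candidate pair with each of the others.
\end{itemize}
Here and below, ``first'' refers to a fixed order of the pieces.

\paragraph{Phase 5: finding a slab.}
A blue piece $Y$ has the function $f_Y$ and no marks. A red piece $X$ has no function. Its marks are the endpoints of the interval $I_X$ of length $2\rho_X$ centered at the $x$-coordinate of $c_X$. This interval contains the $x$-projection of $X$.

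For each bounded cell $\tau$ there is an exit child, which lives as long as the trapezoid of $\tau$. Its blue pieces are those of the inner child of $\tau$. Its red pieces are the pieces $X$ of the node such that $\tau\subseteq I_X$ and $X$ meets the slab $\tau\times\reals$. In this child and its descendants we write $\tau=[x_0,x_0+\omega]$. All their red pieces satisfy $\omega\le2\rho_X$.

\paragraph{Phase 6: comparing heights.}
Again an item has a key and no function. The keys are
$$\key(X)=\min\{y\mid (x,y)\in X,\ x\in\tau\},\qquad \key(Y)=f_Y(x_0)+\Lambda\omega .$$
For a pivot $\sigma$, let $B_\sigma$ be the set of blue items with key at least $\sigma$. Call a red item $X$ \emph{deep} if $\key(X)\le\sigma-2\Lambda\omega$, and \emph{shallow} if $\sigma-2\Lambda\omega<\key(X)\le\sigma$.
\begin{itemize}
\item[(C2)] For each pivot $\sigma$ with $B_\sigma\neq\emptyset$, the first piece of $B_\sigma$ forms a candidate pair with each deep piece.
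\end{itemize}
For each sampled item, with key $\sigma$, there is an exit child $\kappa$ that lives as long as that item. It has $\Delta=\tau$, and contains $B_\sigma$ and the shallow pieces.
\begin{itemize}
\item[(C3)] The first red piece of $\kappa$ forms a candidate pair with each of the other red pieces of $\kappa$.
\end{itemize}

\paragraph{Phase 7: finding a contact.}
A red piece $X$ has the function $g_X$ and a blue piece $Y$ has the function $f_Y$. There are no marks and no exit children.

\medskip
A path in the tree has at most $h$ steps to inner children and at most six steps to exit children. Thus the depth is constant, and all the intervals, marks, functions and membership conditions above are simple.

\subsection{The stretch of $H$}

The results of this subsection hold for every choice of the samples. We begin with the phases that use keys.

\begin{lemma}\label{lem:compare}
Suppose that the root, or an exit child, has phase $1$, $2$, $3$, $4$ or $6$, and contains a red piece $X$ and a blue piece $Y$ with $\key(X)\le\key(Y)$. Then some descendant of the same phase, possibly the node itself, contains both pieces and either is a leaf or has a pivot $\sigma$ with $\key(X)\le\sigma\le\key(Y)$.
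\end{lemma}
\begin{proof}
Initially both keys are interior to $\Delta=\reals$. If the current node is not a leaf and has no such pivot, then both keys are interior to a single cell. Both pieces conflict with that cell, and we continue in its inner child.
\end{proof}

The next two lemmas show that the pairs of (C1) and (C3) connect the right objects.

\begin{lemma}\label{lem:frame}
Let $\mu$ be an exit child of a node of phase $4$, with frame $Q$, and let $Y$ be a blue piece of $\mu$. Then $\widehat Y\cap Q\subseteq D_Y$. If $\widehat Y\cap Q\ne\emptyset$, then $D_Y$ also contains the point $p$ of $\mu$.
\end{lemma}
\begin{proof}
Let $z\in\widehat Y\cap Q$, and choose $w\in Y$ with $z\in w+C(u)$. Both $Y$ and $Q$ lie in one square of side $6\rho_Y$. Hence $\|z-w\|\le9\rho_Y$ and $d\le9\rho_Y$. By~(\ref{eq:piece}), we have $z\in D_Y$.

Since $\|z-q\|\le d$, Lemma~\ref{lem:cone} gives $p\in z+C(u)\subseteq w+C(u)$ and $\|p-z\|\le2\Lambda d$. Therefore $\|p-w\|\le(18\Lambda+9)\rho_Y\le K\rho_Y$, and~(\ref{eq:piece}) gives $p\in D_Y$.
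\end{proof}

\begin{lemma}\label{lem:shallow}
Let $\kappa$ be an exit child of a node of phase $6$. The owners of the red pieces of $\kappa$ have a common point.
\end{lemma}
\begin{proof}
Let $\sigma$ be the pivot of $\kappa$, and put $b=(x_0,\sigma)$. Let $X$ be a red piece of $\kappa$, and let $w$ be a lowest point of $X$ in the slab $\tau\times\reals$. Since $X$ is shallow, $\|w-b\|\le\omega+2\Lambda\omega\le3\Lambda\omega$. By Lemma~\ref{lem:cone}, the point $b+3\Lambda^2\omega v$ lies in $w+C(v)$, and its distance from $w$ is at most
$$6\Lambda^2\omega\le12\Lambda^2\rho_X\le K\rho_X .$$
By~(\ref{eq:piece}) this point lies in $D_X$, and it does not depend on $X$.
\end{proof}

\begin{theorem}\label{thm:stretch}
The graph $H$ is a $5$-hop spanner of $G$.
\end{theorem}
\begin{proof}
Take two intersecting objects and a common point $z=(x,y)$. Choose a piece of each that contains $z$, and name these pieces $X$ and $Y$ so that $\rho_X\le\rho_Y$. We work in the tree of $(u_X,u_Y)$, where $X$ is red and $Y$ is blue.

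\smallskip\noindent\emph{Phases 1--4.}
For each $i$ we have $\inprod{c_X-c_Y}{e_i}\le\rho_X+\rho_Y\le3\rho_Y-\rho_X$, so $\key(X)\le\key(Y)$ in all four phases. Apply Lemma~\ref{lem:compare} in each phase in turn. If we reach a leaf, then $D_XD_Y$ is an edge of $H$. Otherwise we reach an exit child $\mu$ of a node of phase $4$ that contains both pieces. Let $Q$ be its frame.

Call a blue piece $Y'$ of $\mu$ \emph{active} if $\widehat{Y'}$ meets $Q$. The piece $Y$ is active, because $z\in X\subseteq Q$. By Lemma~\ref{lem:frame} and (C1), the owners of any two active pieces are at most two edges apart in $H$. It therefore suffices to find a path of at most three edges from $D_X$ to the owner of some active piece. We will use the following consequence of Lemma~\ref{lem:frame} and of the fact that the red pieces of $\mu$ lie in $Q$.
\begin{itemize}
\item[($*$)] If a red piece $X'$ and a blue piece $Y'$ of $\mu$ form a candidate pair, and $X'$ meets $\widehat{Y'}$, then $Y'$ is active, and $D_{X'}$ and $D_{Y'}$ are equal or adjacent in $H$.
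\end{itemize}

\noindent\emph{Phase 5.}
We descend from $\mu$, keeping three invariants. The current node contains $X$. Its interval $\Delta$ contains $x$, and the interior of $\Delta$ meets $I_X$. It contains a blue piece $Y^*$ with $f_{Y^*}(x)\ge y$, that is, with $z\in\widehat{Y^*}$. These hold at $\mu$, with $Y^*=Y$.

If the current node is a leaf, we are done by ($*$). Otherwise, $I_X\cap\Delta$ is an interval of positive length that contains $x$, so some cell $\tau$ contains $x$ and has an interior point in $I_X$. By (W), the inner child of $\tau$ has a blue piece whose function is at least $y$ at $x$, and we take it as the new $Y^*$. If an endpoint of $I_X$ is interior to $\tau$, then $X$ belongs to this child, and we continue there. If not, then $\tau\subseteq I_X$. As $z$ lies in the slab of $\tau$, the exit child of $\tau$ contains $X$ and $Y^*$, and we move to it.

\smallskip\noindent\emph{Phase 6.}
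Here
$$\key(X)\le y\le f_{Y^*}(x)\le f_{Y^*}(x_0)+\Lambda\omega=\key(Y^*).$$
Apply Lemma~\ref{lem:compare}. If we reach a leaf, we are done by ($*$). Otherwise we find a pivot $\sigma$ for which $Y^*\in B_\sigma$ and $X$ is deep or shallow.

Suppose that $X$ is deep, and let $Y'$ be the first piece of $B_\sigma$. Then $f_{Y'}(x_0)\ge\sigma-\Lambda\omega$, so $f_{Y'}\ge\sigma-2\Lambda\omega\ge\key(X)$ throughout $\tau$. Hence a lowest point of $X$ in the slab lies in $\widehat{Y'}$, and we are done by (C2) and ($*$). If $X$ is shallow, then the exit child $\kappa$ of $\sigma$ contains $X$ and $Y^*$, and we move to it.

\smallskip\noindent\emph{Phase 7.}
At $\kappa$ we have $x\in\Delta$ and $g_X(x)\le y\le f_{Y^*}(x)$. Move repeatedly to the inner child of a cell that contains $x$. By (W), we arrive at a leaf with a red piece $X'$ and a blue piece $Y'$ such that $g_{X'}(x)\le y\le f_{Y'}(x)$. By Lemma~\ref{lem:sandwich} and ($*$), the piece $Y'$ is active, and $D_{Y'}$ is at most one edge away from $D_{X'}$. Both $X$ and $X'$ are red pieces of $\kappa$. By Lemma~\ref{lem:shallow} and (C3), their owners are at most two edges apart. This gives the required path of at most three edges.
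\end{proof}

\section{Kinetic Maintenance}\label{sec:kinetic}

We divide the motion into \emph{epochs} of at most $n$ updates, and rebuild the structure at the start of each epoch. In this section we analyze one epoch. During it, the root of each tree receives $O(n)$ items.

Every $O(1)$ that appears below in an exponent of $r$ is an absolute constant, independent of $h$. Since $h$ is fixed, any polylogarithmic factor is $O(r)$, even if its exponent depends on $h$. ``With high probability'' means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

\subsection{The size of the tree}

\begin{lemma}\label{lem:size}
With high probability, the following hold for every level $j$.
\begin{itemize}
\item[(i)] A node of level $j$ receives $O((n/r^j)\log n)$ items during its lifetime, and $O(r\log n)$ of them are sampled.
\item[(ii)] The number of nodes of level $j$ that are created during the epoch is $O(r^{2j+O(1)})$.
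\item[(iii)] The number of nodes of level $j$ that are alive at any one time is $O(r^{j+O(1)})$.
\end{itemize}
\end{lemma}
\begin{proof}
We expose the random choices from the root downwards. Let $\nu$ be a node of level $j<h$. Its lifetime and its items are determined by the input and by the choices at its proper ancestors. They are therefore independent of the choices at $\nu$. Assume inductively that $\nu$ receives $N=O((n/r^j)\log n)$ items. Its sample has expected size $p_jN=O(r\log n)$, and by Chernoff's inequality it has size $O(r\log n)$ with high probability.

The condition for an item of $\nu$ to belong to a given child is a simple condition on $t$. Thus each item of $\nu$ gives rise to $O(1)$ items of that child. This bounds the number of items in an exit child, as there are at most six exits along any path.

For the inner children we use the standard sampling argument~\cite{CS,HW}. By Lemma~\ref{lem:cells}, the items of $\nu$ define only polynomially many potential trapezoids, each with specified winners. For such a trapezoid $T$, let $L(T)$ be the set of items of $\nu$ that conflict with its cross-section during some time interval of positive length. This set does not depend on the sample. If $T$ is a trapezoid of the sample, then no item of $L(T)$ is sampled, which has probability $(1-p_j)^{|L(T)|}$. So, with high probability, every trapezoid of the sample satisfies
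$$|L(T)|=O\!\left(\frac{\log n}{p_j}\right)=O\!\left(\frac{n}{r^{j+1}}\log n\right).$$
The inner child of $T$ gets its items from $L(T)$ and from at most two winners. This completes the inductive step for~(i).

Apply Lemma~\ref{lem:cells} with $s=O(r\log n)$ and $\delta=1/h$. The node $\nu$ has $O((r\log n)^{2+1/h})$ children in total, and $O(r\log^2n)$ children at any time. The exit children are included in these counts, since there is at most one for each cell or sampled item. A node of level $j$ has depth at most $j+6$, and
$$(2+1/h)(j+6)\le2j+19 .$$
This gives (ii) and (iii). Finally, as long as none of these bounds has failed, the number of exposed nodes is polynomial in $n$. A union bound over them completes the proof.
\end{proof}

\subsection{Processing the events}

We keep the following certificates in a global event queue.
\begin{itemize}
\item[(a)] For each node that is not a leaf, the certificates of Lemma~\ref{lem:cells} for the cells of its sample.
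\item[(b)] For each item of a node and each living child of that node, a certificate stating whether the item belongs to the child. Similar certificates record whether a piece is nonempty, whether its owner contains the point $p$ of (C1), and whether it is deep for a pivot in (C2).
\item[(c)] For each candidate pair, a certificate stating whether the two owners intersect.
\end{itemize}
Each certificate of type (b) or (c) is a simple condition on $t$. It fails $O(1)$ times, and these times can be computed in $O(1)$ time.

When an item enters a node, we decide whether to sample it, create its certificates, and insert it into the children to which it belongs. When it leaves, we remove it from the node and from the subtree below. When a trapezoid or a sampled item ends, we discard the subtrees of the associated children. When one begins, we create the associated children by scanning the items of the node. An update inserts or deletes $O(1)$ items at the roots. Changes that occur at the same instant are processed in order of depth, so each node sees only the new state of its parent. None of these steps requires knowledge of future updates.

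Whenever one of the sets that define a list (C1), (C2) or (C3) changes, we recompute that list from scratch. For each edge of $H$ we count the candidate pairs that support it. We store $H$ in the structure of Holm, de Lichtenberg and Thorup~\cite{HLT}, which uses $O(|E(H)|+n\log n)$ storage, takes $O(\log^2n)$ amortized time per edge update, and answers connectivity queries in $O(\log n)$ time.

\paragraph{The cost of a node.}
Consider a node of level $j$, and let $N_j=O((n/r^j)\log n)$ be the bound of Lemma~\ref{lem:size} on its number of items. We charge the insertion and the removal of an item to the node that receives it.

The node has $O(r^{O(1)})$ children in total. So its certificates of types (a) and (b) take $O(N_jr^{O(1)})$ storage and total time. It has $O(r\log n)$ lists of types (C1)--(C3). Each list has $O(N_j)$ pairs, and is recomputed $O(N_j)$ times. A leaf has $O(N_h^2)=O(\log^2n)$ candidate pairs altogether. Each creation of a candidate pair leads to $O(1)$ operations on the event queue and on $H$. Hence the node accounts for $O(N_jr^{O(1)})$ storage and $O(N_j^2r^{O(1)})$ total time.

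By Lemma~\ref{lem:size}, the storage at any moment is
$$\sum_{j=0}^hO\bigl(r^{j+O(1)}N_j\bigr)=O\bigl(nr^{O(1)}\bigr),$$
and the total time for the epoch, including the initial construction, is
$$\sum_{j=0}^hO\bigl(r^{2j+O(1)}N_j^2\bigr)=O\bigl(n^2r^{O(1)}\bigr).$$
There are $O(1)$ trees. We choose $h$ so large that the factor $r^{O(1)}=n^{O(1/h)}$ is at most $n^\eps$. A motion with $m$ updates has $O(1+m/n)$ epochs. Together with Theorem~\ref{thm:stretch}, this proves our main result.

\begin{theorem}\label{thm:main}
Fix $\alpha$ and $\eps>0$. Let $S$ be a set of at most $n$ moving $\alpha$-fat objects in the plane, with semialgebraic flight plans of constant description complexity. Suppose that $S$ undergoes $m$ online insertions, deletions and changes of flight plan, which are independent of the random choices of the algorithm.

There is a kinetic data structure that maintains a $5$-hop spanner of the intersection graph of $S$, and decides in $O(\log n)$ time whether two objects are in the same connected component. The spanner and the answers are always correct. With high probability in each epoch, the structure uses $O(n^{1+\eps})$ storage and spends $O(n^{2+\eps})$ time. In particular, if $m$ is polynomial in $n$, then with high probability the number of events and the total time are $O((n+m)n^{1+\eps})$.
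\end{theorem}

\noindent{\bf Remark:} Theorem~\ref{thm:main} applies to disks whose centers and positive radii are polynomials in $t$ of bounded degree. It also applies to fat convex polygons with a bounded number of vertices that move along algebraic trajectories of bounded degree.

\section{Properties and Applications}\label{sec:more}

\paragraph{The number of events is nearly optimal.}
The quadratic lower bound is noted in~\cite{GHSZ}, and the same kind of example accounts for updates. Place $\lfloor n/2\rfloor$ stationary unit disks at the points $(4i,0)$. Send the remaining unit disks along the line $y=1.9$, far apart from each other. A moving disk meets the stationary disks one at a time, so each pass changes the components $\Omega(n)$ times. One change of flight plan suffices to start another pass. Hence the components can change $\Omega((n+m)n)$ times, and any structure that processes an event at each change needs this many events.

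\paragraph{Collisions and distances.}
Suppose that $S$ consists of two families, where overlaps within a family are allowed. A path between objects of different families has an edge joining the two families. So $G$ has such an edge if and only if $H$ has one. By keeping a list of these edges of $H$, we always know whether the two unions intersect, and we have an intersecting pair when they do.

Similarly, a breadth-first search in $H$ finds the hop distances from a given object, up to a factor of $5$, in $O(n^{1+\eps})$ time. The graph $G$ itself may have $\Theta(n^2)$ edges.

\paragraph{Failures and biconnectivity.}
A spanner can be made to survive vertex failures by combining spanners of several induced subgraphs. This idea is due to Dinitz and Krauthgamer~\cite{DK}, who use random subsets; see~\cite{KP} for deterministic families. For a constant number of failures, the following simple family is enough.

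\begin{theorem}\label{thm:faults}
For any fixed $f$, one can maintain a subgraph $H^*$ of $G$, within the bounds of Theorem~\ref{thm:main}, such that $H^*-W$ is a $5$-hop spanner of $G-W$ for every set $W$ of at most $f$ objects.
\end{theorem}
\begin{proof}
Give the objects distinct labels of $\lceil\log_2n\rceil$ bits. A \emph{pattern} consists of two bit positions, not necessarily distinct, and a value for each. For every set of at most $f$ patterns, apply Theorem~\ref{thm:main}, with $\eps/2$ in place of $\eps$, to the objects that match none of these patterns. There are $O(\log^{2f}n)$ such subsets. Let $H^*$ be the union of their spanners.

Let $DE$ be an edge of $G-W$. For each $F\in W$, choose a position where the labels of $F$ and $D$ differ, and a position where those of $F$ and $E$ differ. Take the values of $F$ at these positions. The resulting pattern is matched by $F$, but not by $D$ or $E$. So one of the subsets contains $D$ and $E$ and avoids $W$. Its spanner contains the required path.
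\end{proof}

\begin{corollary}
Within the storage and total time of Theorem~\ref{thm:main}, one can decide in polylogarithmic amortized time whether two objects belong to a common biconnected component of $G$.
\end{corollary}
\begin{proof}
Two vertices lie in a common block if and only if they are connected, and remain connected after the removal of any one other vertex. By Theorem~\ref{thm:faults} with $f=1$, the blocks of $H^*$ and of $G$ have the same vertex sets. We store $H^*$ in the dynamic biconnectivity structure of~\cite{HLT}, whose operations take $O(\log^5n)$ amortized time.
\end{proof}

\paragraph{Open problems.}
Our structure is randomized and its time bound is amortized. It would be interesting to obtain a deterministic structure with $O(n\,\mathrm{polylog}\,n)$ storage and polylogarithmic worst-case time per event. The method is also specific to the plane. In three dimensions the envelopes depend on two spatial variables and on time, and the counterpart of Lemma~\ref{lem:cells} is too weak. We do not know how to combine near-linear storage with near-quadratic total time there, even for unit balls.

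\end{document}
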